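# A short proof of convergence for the Carlson–Hudson–Larios viscosity recovery algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez proved that the nudging algorithm of Carlson, Hudson and Larios recovers the viscosity of the two-dimensional Navier–Stokes equations, under a non-degeneracy condition. We give a short, self-contained proof. We subtract an explicit corrector from the synchronization error and make one energy estimate for the remainder. The argument covers the instantaneous and the time-averaged update together, needs only an $L^2$ force, and weakens the condition on the nudging gain. It also shows that, for every nonzero $H^1$ force, suitable update times give geometric convergence with fixed gain and resolution.

## 1. The algorithm and known results

Let $H$ and $V$ be the spaces of mean-zero, divergence-free $L^2$ and $H^1$ vector fields on $\mathbb T^2=[0,2\pi]^2$. Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm of $H$. Let $A$ be the Stokes operator and $\|a\|=|A^{1/2}a|$, so that $|a|\le\|a\|\le|Aa|$. Let $B(a,b)$ be the Leray projection of $(a\cdot\nabla)b$, and let $P_N$ project onto the Fourier modes $|k|\le N$.

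The true flow solves
$$u'+\nu Au+B(u,u)=g,\qquad u(0)=u_0, \tag{1}$$
with a time-independent force $g$ and an unknown viscosity $\nu>0$.

The algorithm of [3], built on the nudging method of [1], starts at $t_0=0$ from guesses $\tilde u_0$ and $\nu_0>0$. Step $m\ge1$ continues $\tilde u$ over $[t_{m-1},t_m]$ by solving
$$\tilde u'+\nu_{m-1}A\tilde u+B(\tilde u,\tilde u)=g-\mu_m p,\qquad p=P_{N_m}(\tilde u-u). \tag{2}$$
It then sets
$$\nu_m=\nu_{m-1}+\mu_m\,\frac{\overline{|p|^2}}{\overline D},\qquad D=\langle AP_{N_m}\tilde u,p\rangle. \tag{3}$$
A bar denotes the mean over a window $[t_m',t_m]\subset[t_{m-1},t_m]$. When $t_m'=t_m$ it denotes the value at $t_m$, and (3) is the *instantaneous rule*. Put
$$\varepsilon_m=|\overline D|/\nu_0^2 .$$

The best previous result for this algorithm is the following.

**Martinez's theorem** ([5, Theorem 3.5]). *Consider $M$ steps of the instantaneous rule, with $\nu_0\ge\nu$. There are times $t_m$, a constant $\gamma$ depending only on $\nu_0/\nu$ and $|g|/\nu_0^2$, and constants $\gamma_m$ depending also on $\varepsilon_m^{-1}$, with the following property. If $\varepsilon=\inf_m\varepsilon_m>0$ and $\gamma_m\le\mu_m/\nu_0\le\gamma N_m^2$ for each $m$, then $\inf_m\nu_m>0$ and*
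$$|\nu_m-\nu|\le\beta|\nu_{m-1}-\nu|$$
*for some $\beta\in(0,1)$ and all $m$.*

Theorem 3.6 of [5] is the analogue for averages, with any $\nu_0>0$ and with $\gamma_m$ depending also on the window length.

The proof of Theorem 3.5 in [5] is the only one I know. It uses bounds for $\tilde u$ up to $H^3$, bounds for $\tilde u-u$ up to $H^2$, and a long estimate for the evolution of $(\frac{d}{dt}|p|^2)^2$. It takes $g\in H^2$ and initial data in $H^3$, and its constants depend on higher norms of $g$. It yields any prescribed $\beta$, with $\gamma_m$ of order $\varepsilon_m^{-2}$.

Several later works are related.

- Biswas and Hudson [2] prove convergence of a different algorithm, built on the determining map, under a condition on the observations alone. They point out that the condition of [5] demands more data as the error decreases.
- Martinez, Murri and Whitehead [6] treat updates of type (3) in finite dimensions, again through bounds on the time derivative of the error.
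- Newey, Whitehead and Carlson [8] derive (3) from a formal large-$\mu$ expansion of the parameter sensitivity. Newey and Whitehead [9] justify that expansion in finite dimensions. The corrector used below is a resolvent version of its leading term.
- Martinez, Strikwerda and Wan [7] develop excitation criteria for identifying $\nu$ by minimizing an observational loss.

## 2. Results

Replace $u(t)$ by $\nu^{-1}u(t/\nu)$, do the same for $\tilde u$, and replace $(g,\nu_m,\mu_m)$ by $(g/\nu^2,\nu_m/\nu,\mu_m/\nu)$. This preserves the algorithm and the numbers $\varepsilon_m$. **From now on we therefore take $\nu=1$.** Set
$$G=|g|,\qquad L=\max\{2,\ \nu_0,\ 1/\nu_0\}.$$

**Theorem 1.** *Let $g\in H$, $u_0,\tilde u_0\in V$ and $\nu_0>0$. There are constants $C=C(G,L)$ and $\tau=\tau(G,L,\|u_0\|,\|\tilde u_0\|)$ with the following property. Suppose that each step satisfies*
$$t_m'-t_{m-1}\ge\tau,\qquad \varepsilon_m>0,\qquad C\max\{1,\varepsilon_m^{-2/3}\}\le\mu_m\le N_m^2/L. \tag{4}$$
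*Then, at each step, $\nu_m\in[1/L,L]$ and*
$$|\nu_m-1|\le\max\{\tfrac12,\,1-\varepsilon_m\}\,|\nu_{m-1}-1|. \tag{5}$$
*If $g\in V$, then also*
$$|\nu_m-1|\le\frac{C(1+\|g\|)^2}{\mu_m^{3/2}\,\varepsilon_m}\,|\nu_{m-1}-1|^2. \tag{6}$$

This contains Martinez's theorem and its averaged analogue, with
$$\gamma=\frac1{L\nu_0},\qquad \gamma_m=\frac{C}{\nu_0}\max\{1,\varepsilon_m^{-2/3}\},\qquad \beta=\max\{\tfrac12,1-\varepsilon\}.$$
The constants have exactly the dependence stated in Martinez's theorem, and they do not depend on the window length. The times can be fixed before the $\mu_m$ and $N_m$ are chosen. For $g\in V$, (6) gives any prescribed $\beta$ once $\gamma_m$ is multiplied by a constant depending on $\beta$, $L$ and $\|g\|$.

The improvement from $\varepsilon_m^{-2}$ to $\varepsilon_m^{-2/3}$ matters, because $\varepsilon_m$ is itself of order $|\nu_{m-1}-1|/\mu_m$ (see Section 7). The next theorem dispenses with $\varepsilon_m$.

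**Theorem 2.** *In the same setting, let $0\ne g\in V$. There are $\alpha,C_1,C_2>0$, depending only on $G$, $\|g\|$ and $L$, with the following property. Use the same $\mu$ and $N$ at every step, with $C_2\le\mu\le N^2/L$. Then*
$$\int_t^{t+1}|AP_Nu|^2\ge\alpha\qquad\text{for all }t\ge\tau. \tag{7}$$
*Choose the windows so that*
$$t_m'-t_{m-1}\ge\max\Big\{\tau,\ \frac8\mu\log\frac1{|\nu_{m-1}-1|}\Big\},\qquad \overline{|AP_Nu|^2}\ge\alpha. \tag{8}$$
*Then every update is well defined, $\nu_m\in[1/L,L]$, and*
$$|\nu_m-1|\le C_1\mu^{-1/2}|\nu_{m-1}-1|\le\tfrac14|\nu_{m-1}-1|.$$

By (7), the second condition in (8) holds for every averaging window of length one. For the instantaneous rule, it holds at some time in every unit interval, and such times can be read off from the observations.

The waiting time in (8) depends on the current error, as the times in the proof in [5] do. If $\nu_{m-1}=1$, it is infinite and no further update is made. The assumption $g\ne0$ is necessary, since for $g=0$ the flow $u=0$ is a solution for every viscosity.

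## 3. Standard bounds

We use only the following textbook facts [4, 10]. For initial data in $V$, equations (1) and (2) have unique global solutions in
$$C_tV\cap L^2_{t,\mathrm{loc}}H^2\cap H^1_{t,\mathrm{loc}}H$$
(for (2), see [1]). This regularity justifies the energy identities below. The nonlinearity satisfies
$$\langle B(a,b),b\rangle=0,\qquad \langle B(a,a),Aa\rangle=0, \tag{9}$$
$$|\langle B(b,a),b\rangle|\le c\,\|a\|\,|b|\,\|b\|,\qquad |B(a,b)|+|B(b,a)|\le c\,|Aa|\,\|b\|. \tag{10}$$

The letter $K$ denotes positive constants that depend only on $G$ and $L$. They may change from line to line, and they never depend on the constant $C$ in (4).

The first lemma is classical. We include its proof for completeness.

**Lemma 3.** *We have $\|u(t)\|^2\le\|u_0\|^2+G^2$ for all $t$. For $t\ge T_0:=2+\log(1+\|u_0\|^2)$,*
$$|Au|+\|Au-g\|\le K,\qquad\text{and}\qquad \|u'\|\le K\ \text{ a.e.}$$

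*Proof.* Pairing (1) with $Au$ gives $(\|u\|^2)'+|Au|^2\le G^2$, so $\|u(t)\|^2\le e^{-t}\|u_0\|^2+G^2$. For $t\ge T_0-2$ it follows that $\|u(t)\|^2+\int_t^{t+1}|Au|^2\le K$. By (1) and (10), also $\int_t^{t+1}|u'|^2\le K$.

For $0<h\le1$, the quotient $q=(u(\cdot+h)-u)/h$ therefore satisfies $\int_t^{t+1}|q|^2\le K$. It solves
$$q'+Aq+B(u(\cdot+h),q)+B(q,u)=0.$$
We use twice the elementary fact that $f\ge0$ and $f'\le Kf$ imply $f(t+1)\le(1+K)\int_t^{t+1}f$.

Pairing with $q$ gives $(|q|^2)'+\|q\|^2\le K|q|^2$. Hence $|q(t)|^2+\int_t^{t+1}\|q\|^2\le K$ for $t\ge T_0-1$. Letting $h\to0$ gives $|u'|\le K$. Pairing (1) with $Au$ then gives $|Au|\le|g-u'|\le K$.

Pairing the equation for $q$ with $Aq$ now gives $(\|q\|^2)'\le K\|q\|^2$. Hence $\|q\|\le K$ for $t\ge T_0$, and so $\|u'\|\le K$.

Finally, $\|B(u,u)\|\le c|Au|^2$ by the Leibniz rule and (10). Thus $\|Au-g\|=\|u'+B(u,u)\|\le K$. The bounds on $Au$ extend from almost every $t$ to every $t$ by Fatou's lemma, because the Fourier coefficients of $u$ are continuous. ∎

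Call step $m$ *admissible* if $\nu_{m-1}\in[1/L,L]$ and $1\le\mu_m\le N_m^2/L$. Within such a step write
$$\kappa=\nu_{m-1},\qquad d=\kappa-1,\qquad \mu=\mu_m,\qquad P=P_{N_m},$$
and introduce the Fourier multipliers
$$\Lambda=\kappa A+\mu P,\qquad S=\kappa A+\mu.$$
Note that $|d|\le L$. Since $\kappa|k|^2\ge\mu$ for $|k|>N_m$, the symbols satisfy
$$\Lambda\ge\kappa A,\qquad \Lambda\ge\mu,\qquad\text{and hence}\qquad \Lambda\ge\tfrac12S,\qquad S\ge\Lambda\ge(\kappa\mu A)^{1/2}. \tag{11}$$

Pair (2) with $A\tilde u$ and use $\Lambda\ge S/2$. Young's inequality gives
$$(\|\tilde u\|^2)'+\tfrac\mu2\|\tilde u\|^2\le LG^2+2\mu\|u\|^2 .$$
So, as long as all steps are admissible,
$$\|u\|,\ \|\tilde u\|\le W,\qquad W^2:=\|\tilde u_0\|^2+4\|u_0\|^2+(2L+4)G^2. \tag{12}$$
This bound serves only to fix the waiting time
$$\tau=2T_0+12+8\log(1+W).$$

## 4. The corrector

The error $w=\tilde u-u$ solves
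$$w'+\Lambda w+B(\tilde u,\tilde u)-B(u,u)=-d\,Au. \tag{13}$$
For large $\mu$ the main term on the left is $\Lambda w$. We therefore compare $w$ with $-d\,\Lambda^{-1}Au$. The only time derivative that then needs a bound is that of the true flow.

**Proposition 4.** *There is $K_0=K_0(G,L)\ge1$ with the following property. Suppose that steps $1,\dots,m$ are admissible, that $\mu\ge K_0$, and that $\ell:=t_m'-t_{m-1}\ge\tau$. Put $\sigma=|d|+e^{-\mu\ell/8}$. Then on $[t_m',t_m]$,*
$$\big|\,dD+\mu|p|^2+\|p\|^2\big|\le K\sigma^2\mu^{-3/2}, \tag{14}$$
$$|p|\le K\sigma\mu^{-1},\qquad |D|\le K|p|+K\sigma\mu^{-3/2}. \tag{15}$$
*If $g\in V$, then also*
$$\mu\|p\|+\mu^{1/2}\,|\mu p+d\,Au|\le K(1+\|g\|)\,\sigma. \tag{16}$$

*Proof.* We work on $[s,t_m]$, where $s=t_{m-1}+T_0$. Define
$$\phi=-d\,\Lambda^{-1}Au,\qquad v=u+\phi,\qquad z=w-\phi=\tilde u-v.$$
Since $\Lambda^{-1}A$ is a bounded multiplier, $\phi$ is as regular as $u$. Lemma 3 and (11) give
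$$|\phi|\le K|d|\mu^{-1},\qquad \|\phi\|+|\phi'|\le K|d|\mu^{-1/2},\qquad |Av|\le K. \tag{17}$$

*The energy estimate.* By (13),
$$z'+\Lambda z+B(z,z)+B(v,z)+B(z,v)=-R,\qquad R=\phi'+B(u,\phi)+B(\phi,v).$$
By (10) and (17), $|R|\le K|d|\mu^{-1/2}$. By (10), (11) and (17),
$$|B(v,z)+B(z,v)|\le K\|z\|\le K\mu^{-1/2}|Sz|\le\tfrac18|Sz|,$$
where the last inequality fixes $K_0$.

Pair the equation with $Sz$, and set $X=\langle Sz,z\rangle=\kappa\|z\|^2+\mu|z|^2$. The term $B(z,z)$ drops out by the two identities in (9). Since $\Lambda\ge S/2$,
$$\tfrac12X'+\tfrac12|Sz|^2\le\tfrac18|Sz|^2+|R|\,|Sz|\le\tfrac14|Sz|^2+2|R|^2 .$$
As $|Sz|^2\ge\mu X$, we obtain
$$X'+\tfrac\mu2X\le Kd^2\mu^{-1}.$$

By (12) and (17), $X(s)\le K\mu(1+W)^2$. Hence, for $t\in[t_m',t_m]$,
$$X(t)\le K\mu(1+W)^2e^{-\mu(\ell-T_0)/2}+Kd^2\mu^{-2}\le K\sigma^2\mu^{-2}.$$
The last step uses $e^{\mu(\ell-2T_0)/4}\ge\mu^3(1+W)^2$, which follows from $\ell\ge\tau$ and $\mu\ge1$. Together with (17), this gives
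$$|z|\le K\sigma\mu^{-3/2},\qquad \|z\|+|w|\le K\sigma\mu^{-1},\qquad \|w\|\le K\sigma\mu^{-1/2}. \tag{18}$$

*Proof of (14).* We have $p=Pw$ and $D=\langle Au,p\rangle+\|p\|^2$. Pair the identity $\Lambda w+d\,Au=\Lambda z$ with $p$, and use $\kappa=1+d$. This gives
$$dD+\mu|p|^2+\|p\|^2=\langle z,\Lambda p\rangle .$$
The right side is at most $\kappa\|z\|\,\|w\|+\mu|z|\,|w|$ in absolute value. Now apply (18).

*Proof of (15).* The bound on $|p|$ is contained in (18). Since $\tilde u=v+z$, we have $|D|\le|Av|\,|p|+\|z\|\,\|w\|$. Apply (17), (18) and $\sigma\le L+1$.

*Proof of (16).* By Lemma 3, $\|Au\|\le K(1+\|g\|)$. By (11),
$$\|\phi\|\le|d|\,\mu^{-1}\|Au\|,\qquad |A\phi|\le|d|\,(\kappa\mu)^{-1/2}\|Au\|.$$
Use these bounds and (18) in the identities $p=P\phi+Pz$ and $\mu p+d\,Au=\mu Pz-\kappa A\phi$. ∎

## 5. Proof of Theorem 1

We argue by induction on $m$, starting from $\nu_0\in[1/L,L]$. Suppose that $\nu_0,\dots,\nu_{m-1}\in[1/L,L]$. If $C\ge K_0$, Proposition 4 applies to step $m$. By (4),
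$$\lambda:=\mu^{3/2}|\overline D|=\nu_0^2\,\mu^{3/2}\varepsilon_m\ge C^{3/2}/L^2 .$$
By choosing $C=C(G,L)$ large, we may therefore assume that $\lambda$ and $\mu$ exceed any given constant $K$.

*The transient is negligible.* By (15), $\lambda\le K\mu^{1/2}\sigma$, so $\mu^{1/2}\sigma\ge2$. On the other hand, $\mu^{1/2}e^{-\mu\ell/8}\le1$ because $\ell\ge12$. Hence
$$0<\sigma\le2|d|. \tag{19}$$

*The update has the right sign and barely overshoots.* Averaging (14) and using (19),
$$-d\,\overline D=\mu\overline{|p|^2}+\overline{\|p\|^2}+r,\qquad |r|\le Kd^2\mu^{-3/2}\le\frac K\lambda\,|d\,\overline D|\le\frac{|d\,\overline D|}{2L}.$$
Since $d\,\overline D\ne0$, this forces $-d\,\overline D>0$. Thus (3) reads
$$\nu_m-1=(1-\theta)\,d,\qquad\text{where}\quad \theta=\frac{\mu\overline{|p|^2}}{|d\,\overline D|}\le1+\frac1{2L}.$$

*The update is not too small.* By (15), $|\overline D|\le K\overline{|p|}+K|\overline D|/\lambda$. Absorbing the last term and applying the Cauchy–Schwarz inequality gives $|\overline D|^2\le K\overline{|p|^2}$. Therefore
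$$\theta\ge\frac{\mu|\overline D|}{K|d|}\ge\frac{\mu\,\varepsilon_m}{K}\ge\varepsilon_m .$$

We have shown that
$$-\frac1{2L}\le\frac{\nu_m-1}{\nu_{m-1}-1}\le1-\varepsilon_m ,$$
which gives (5). It also shows that $\nu_m$ lies either between $\nu_{m-1}$ and $1$, or within $\frac12$ of $1$. In both cases $\nu_m\in[1/L,L]$, and the induction continues.

If $g\in V$, then (3), (14), (16) and (19) give
$$|\nu_m-1|\,|\overline D|=\big|\,d\,\overline D+\mu\overline{|p|^2}\,\big|\le K(1+\|g\|)^2d^2\mu^{-3/2}. \tag{20}$$
This is (6). ∎

## 6. Proof of Theorem 2

In this section $K$ may also depend on $\|g\|$.

Let $\chi(x)=6x(1-x)$, which has integral $1$ on $[0,1]$ and vanishes at both ends. Integrating (1) against $\chi$ gives
$$g=\int_0^1\Big[\chi(x)\,\big(Au+B(u,u)\big)(t+x)-\chi'(x)\,u(t+x)\Big]\,dx .$$
For $t\ge T_0$, Lemma 3 and (10) bound the norm of the integrand by $K|Au(t+x)|$. Hence
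$$\int_t^{t+1}|Au|^2\ge G^2/K=:2\alpha>0.$$
Moreover, $|Au|^2-|AP_Nu|^2\le N^{-2}\|Au\|^2\le K/\mu$. This proves (7) when $C_2$ is large.

Now suppose inductively that $\nu_0,\dots,\nu_{m-1}\in[1/L,L]$. The waiting condition in (8) gives (19). Apply (16) to the identity
$$\mu D+d\,|Au|^2=\langle Au,\ \mu p+d\,Au\rangle+\mu\|p\|^2 .$$
This yields
$$\big|\,\mu D+d\,|Au|^2\big|\le K|d|\,\mu^{-1/2}. \tag{21}$$
Since $\overline{|Au|^2}\ge\alpha$, we get $\mu|\overline D|\ge\alpha|d|/2>0$ when $C_2$ is large. So the update is well defined.

The derivation of (20) used only (3), Proposition 4 and (19). It therefore applies here and gives
$$|\nu_m-1|\le\frac{2K}{\alpha}\,\mu^{-1/2}|d|=:C_1\mu^{-1/2}|d|.$$
Take $C_2\ge(2LC_1)^2$. Then $C_1\mu^{-1/2}\le\frac1{2L}\le\frac14$ and $|\nu_m-1|\le\frac12$. So $\nu_m\in[1/L,L]$, and the induction continues. ∎

## 7. The size of the denominator

Condition (4) is implicit, because $\varepsilon_m$ depends on $\mu_m$. We check that it can be met.

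Let $g\in V$. Fix the earlier steps and the window of step $m$, with $t_m'-t_{m-1}\ge\tau$, and suppose $\nu_{m-1}\ne1$. Let $\mu_m\to\infty$ with $N_m^2\ge L\mu_m$. Then (19) eventually holds, and (21) gives
$$\mu_m\varepsilon_m\longrightarrow\nu_0^{-2}\,|\nu_{m-1}-1|\ \overline{|Au|^2}.$$
So, unless $u$ vanishes on the window, (4) holds for all large $\mu_m$. In contrast, a condition of the form $\mu_m\ge c\,\varepsilon_m^{-2}$ fails for all large $\mu_m$.

Under (4), estimates (15) and (19) also give $\mu_m\varepsilon_m\le K|\nu_{m-1}-1|$. Together with (5), this shows that $\inf_m\varepsilon_m=0$ in every infinite run satisfying (4). Thus [5, Corollary 3.8], which assumes $\inf_m\varepsilon_m>0$ over infinitely many steps, follows formally from Theorem 1, but its hypothesis cannot be met in this regime. Theorem 2 supplies the convergence statement for infinite runs.
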